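# Green functions with prescribed masses and Lelong numbers on every compact Kähler manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a compact Kähler manifold of dimension at least two, every nonnegative number below the Seshadri constant at a point is the Lelong number of a Green function with a single pole at that point. The function is continuous off its pole. More generally, we prescribe the Monge–Ampère masses and Lelong numbers at finitely many poles, assuming only the strict form of two necessary conditions.

## 1. Introduction

Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n\ge2$. Put $V=\int_X\omega^n$ and $dd^c=\frac i\pi\partial\bar\partial$. A *Green function* with poles $x_1,\dots,x_p$ is an $\omega$-plurisubharmonic ($\omega$-psh) function $G$, locally bounded off these points, such that $(\omega+dd^cG)^n$ is carried by them. Such a function belongs to the class $DMA(X,\omega)$ of [CGZ].

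Let $\mathcal R(x)$ be the set of Lelong numbers $\nu(G,x)$ of Green functions with the single pole $x$. Let $\varepsilon(x)$ be the Seshadri constant of $\{\omega\}$ at $x$. One always has $\mathcal R(x)\subset[0,\varepsilon(x)]$ [CG, Q].

**Previous results.** Coman and Guedj [CG] raised the existence problem for Green functions. They constructed examples on projective spaces, on $\mathbf P^1\times\mathbf P^1$ and on del Pezzo surfaces. Phong and Sturm [PS] solved Monge–Ampère equations with a sufficiently small atom on any $X$. Li and Xia [LX] found a local singularity with positive mass and zero Lelong number.

The strongest result we know is due to Qin [Q]. He proved that $\mathcal R(x)=[0,1]$ on $\mathbf P^n$, which answers [DGZ, Question 9], and that $\mathcal R(x)=[0,\varepsilon(x)]$ for multiples of rational classes on products of projective spaces. Using a theorem of Koike, he also found a del Pezzo surface with $\varepsilon(x)\notin\mathcal R(x)$. For general $X$, even projective, we know of no earlier proof that $\mathcal R(x)$ is nonempty.

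**New results.** Let $\pi$ be the blow-up of distinct points $x_1,\dots,x_p$, with exceptional divisors $E_i$.

**Theorem 1.** *Let $\lambda_i\ge0$ and $m_i>\lambda_i^n$, with $\sum m_i=V$. Assume that $\pi^*\{\omega\}-c\sum\lambda_i\{E_i\}$ is nef for some $c>1$. Then there is an $\omega$-psh function $G$ such that $e^G$ is continuous, $G^{-1}(-\infty)=\{x_1,\dots,x_p\}$, and*
$$(\omega+dd^cG)^n=\sum m_i\delta_{x_i},\qquad \nu(G,x_i)=\lambda_i .$$
*If $\lambda_i>0$, then also $G\ge C\log\operatorname{dist}(\cdot,x_i)-C$ near $x_i$.*

*Conversely, for every Green function with masses $m_i$ and Lelong numbers $\lambda_i$, one has $m_i\ge\lambda_i^n$, and $\pi^*\{\omega\}-\sum\lambda_i\{E_i\}$ is nef.*

Taking all $\lambda_i=0$ shows that every finitely supported positive measure of mass $V$ is a Monge–Ampère measure.

**Corollary 2.** *For every $(X,\omega)$ and every $x\in X$,*
$$[0,\varepsilon(x))\subset\mathcal R(x)\subset[0,\varepsilon(x)].$$
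*For every real Kähler class on a product of projective spaces, including $\mathbf P^n$, the endpoint is attained as well, with $e^G$ continuous.*

This contains the main theorem of [Q], including its continuity statement. By Qin's del Pezzo example, the half-open interval is the best possible general statement. We do not decide the boundary cases on other manifolds.

**Method.** We keep a global potential that has an explicit form near the pole. A number $\kappa$ bounds how much faster than this potential any other $\omega$-psh function can decrease towards the pole. Deepening the potential in many thin tubes multiplies $\kappa$ by a fixed factor less than one, and the iteration converges locally uniformly. No subvarieties of $X$ are used.

Perturbing at ever smaller scales is in the spirit of [LX] and of Wermer-type constructions [Du]. Our "pinching" is a weighted blow-up written in terms of potentials. The idea of reaching Lelong number zero by repeated halving comes from [LX].

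## 2. Preliminaries and a reduction

"Continuous" means continuous with values in $[-\infty,\infty)$. We replace $\omega$ by a cohomologous smooth form $\theta$ that vanishes on disjoint coordinate unit balls around the finitely many points under consideration. Potentials change by a smooth function, and $\theta$-psh functions are psh on these balls.

We use Bedford–Taylor theory, the usual compactness and gluing properties of psh functions, and Siu's analyticity theorem [D, GZ]. We also use the following standard facts.

* **(F1)** For psh functions that are locally bounded off isolated points, $(dd^c\cdot)^n$ is defined and continuous along decreasing sequences. On $X$ its total mass is $V$. The atom $M(g)$ at an isolated pole satisfies $M(g)\ge c^nM(h)$ if $g\le ch+O(1)$ [D, Ch. III].
* **(F2)** Every $\theta$-psh function is a decreasing limit of smooth ones [D92, BK].
* **(F3)** If $K\subset X$ has nonempty interior, then $\sup_Xv\le\sup_Kv+C_K$ for all $\theta$-psh $v$.
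* **(F4)** (Milloux–Schmidt; see [HKN].) Let $f\le M$ be subharmonic on the unit disc, with $M>0$ and $\inf_{|\tau|=r}f\le0$ for all $r<1$. Then $f(\tau)\le2M\sqrt{|\tau|}$.

A continuous real function $\psi$ on an open subset of $\mathbf C^n$ has *property (H)* if the following holds. Every point is the centre $\Delta(0)$ of a nonconstant holomorphic disc $\Delta$ such that $\psi\circ\Delta\le h$ for some harmonic $h$, with equality at $0$.

**Lemma 3.** *If $\psi$ has (H), $v$ is psh and $c\ge0$, then $v-c\psi$ attains its maximum over any compact set on the boundary of that set. In particular, a psh function with (H) is maximal.*

*Proof.* Otherwise take a maximum point of largest Euclidean norm, and its disc $\Delta$. The subharmonic function $v\circ\Delta-ch$ has a local maximum at $0$, so it is constant near $0$. Hence the nearby points of the disc are maximum points too. Then $\|\Delta\|^2$ has a local maximum at $0$, which is impossible. ∎

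An *exhaustion* at $x$ is a continuous proper map $\psi:U\to[-\infty,s)$, where $U$ is an open neighbourhood of $x$ in a coordinate ball and $\psi^{-1}(-\infty)=\{x\}$. For psh $v$ put
$$\mu_v^\psi(t)=\max_{\{\psi\le t\}}v\qquad(t<s).$$
If $\psi$ has (H) off $x$, or is psh and maximal off $x$, then $\mu_v^\psi$ is **convex**. Indeed, apply the maximum principle to $v-c\psi$ on $\{t_1\le\psi\le t_2\}$, where $c$ is the slope of the chord.

A *weight* at $z$ is a continuous psh germ whose only pole is $z$ and which is maximal off $z$. It is an exhaustion of a small neighbourhood of $z$. Put $d=n-1$ and write local coordinates as $(y,w)\in\mathbf C^d\times\mathbf C$. Our basic weight is
$$\ell(y,w)=\log|w|+q(y/w),\qquad q(\xi)=\begin{cases}(|\xi|^2-1)/2,&|\xi|\le1,\\ \log|\xi|,&|\xi|\ge1.\end{cases}$$
It equals $\log|y|$ outside the cone $\Gamma=\{|y|\le|w|\}$. It is psh and logarithmically homogeneous, and $\ell=\log\|\cdot\|+O(1)$.

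A finite family of weights $(g_z)_{z\in Z}$ is *admissible* if there are $c>1$ and a $\theta$-psh function $\Psi$, locally bounded off $Z$, with $\Psi\le cg_z+O(1)$ near each $z\in Z$. Admissibility is preserved by three operations:

* multiplying all weights by a constant close to $1$;
* deleting a weight (truncate $\Psi$ near that point);
* adding a small multiple of $\ell$ at a new point (take a convex combination with a function that has a small logarithmic pole there).

**Lemma 4.** *Let $\Psi$ be as above and let $N$ be a neighbourhood of $Z$. There are continuous $\theta$-psh functions, finite off $Z$ and equal to $g_z+\mathrm{const}$ near each $z$, which decrease to $\Psi$ on $X\setminus N$.*

*Proof.* Take smooth $\theta$-psh functions $\Psi_k\downarrow\Psi$, small balls $B_z\subset N$, and $A$ with $g_z-A<\Psi$ on $\partial B_z$. Since $c>1$, we have $\Psi<g_z-A$ on the boundary of a smaller ball $B_z'$. The same then holds for $\Psi_k$ with $k$ large. Use $\Psi_k$ outside the balls $B_z$, use $\max(\Psi_k,g_z-A)$ on $B_z\setminus B'_z$, and use $g_z-A$ on $B'_z$. ∎

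Sections 3–7 prove the following statement.

**Theorem 5.** *Let $(g_z)_{z\in Z}$ be admissible (possibly empty), let $x\notin Z$ and let $\lambda\ge0$. If $\lambda>0$, assume that the family stays admissible when $\lambda\ell$ is added at $x$. Then there is a continuous $\theta$-psh Green function $G$ with pole set $Z\cup\{x\}$ such that $G=g_z+O(1)$ near each $z$ and $\nu(G,x)=\lambda$. If $\lambda>0$, then $G\ge C\ell-C$ near $x$.*

The germ of $G$ at $x$ is then a weight. By (F1), its mass is $V-\sum M(g_z)$.

*Proof of Theorem 1 from Theorem 5.* Take a convex combination of the given nef class with a Kähler class $\pi^*\{\omega\}-\epsilon\sum\{E_i\}$, giving the latter a small coefficient. Pushing down a Kähler form in the resulting class shows that the family $(\lambda_i\ell)$ is admissible. Here and below, zero weights are omitted.

Suppose that for $i<k$ we have weights $g_i$ at $x_i$, of mass $m_i$ and Lelong number $\lambda_i$, such that
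$$\mathcal F=(g_1,\dots,g_{k-1},\lambda_k\ell,\dots,\lambda_p\ell)$$
is admissible. If $k=p$, Theorem 5 at $x_p$ finishes the construction.

If $k<p$, choose $c>1$ such that $c\mathcal F$ is admissible, witnessed by $\Psi$, and $c^n(\sum_{i\le k}m_i+\sum_{i>k}\lambda_i^n)<V$. Apply Theorem 5 to $c\mathcal F$ at an auxiliary point $x_0$, with $\lambda=0$. This gives $G_0$, whose germ $h$ at $x_0$ has mass
$$M_0=V-c^n\Big(\sum_{i<k}m_i+\sum_{i\ge k}\lambda_i^n\Big).$$
Choose $t\in(0,1)$ with $t^nM_0=M_0-c^n(m_k-\lambda_k^n)$. For $t<t'<1$, the function $t'G_0+(1-t')\Psi$ shows that $(c\mathcal F,th)$ is admissible.

Now apply Theorem 5 at $x_k$ with Lelong number $c\lambda_k$, keeping the other weights of this family. The resulting $G_1$ has mass $c^nm_k$ at $x_k$. Let $g_k$ be the germ of $G_1/c$ there. Then $G_1$, truncated near $x_0$, witnesses admissibility of the next family. The logarithmic lower bounds are inherited from Theorem 5.

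For the converse, (F1) gives $m_i\ge\lambda_i^n$. For $0<c<1$, apply Lemma 4 to the weights $c\lambda_i\log\|\cdot\|$. This gives a positive current with continuous potentials in $\pi^*\{\omega\}-c\sum\lambda_i\{E_i\}$, so this class is nef [D92]. Let $c\to1$. ∎

## 3. Models and pinching

A *model of level $s$* is a psh exhaustion $\varphi:U\to[-\infty,s)$ at $x$, together with finitely many *ports*. A port consists of:

* a compact set $D\subset\mathbf C^d$, obtained from a closed ball by removing finitely many open balls whose closures are disjoint and lie in its interior;
* a psh $C^{1,1}$ function $\phi$ on a neighbourhood $\Omega$ of $D$, with real Hessian of norm at most $2$ and with $\phi=|\zeta|^2/2$ on $D$;
* an *exponent* $\beta>0$ and a *chart*, that is, an open subset of $U\setminus\{x\}$ identified biholomorphically with $\{(\zeta,\tau)\in\Omega\times\mathbf C^*:\phi(\zeta)+\beta\log|\tau|<s\}$, on which
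$$\varphi=\phi(\zeta)+\beta\log|\tau| .$$

The part of the chart where $\zeta\in D$ is the *core*. It is closed in $U\setminus\{x\}$. The punctured discs $\zeta=\mathrm{const}$ in the core are its *leaves*. We impose two further conditions:

* no chart meets the core of another port;
* through each point of $U\setminus\{x\}$ outside the cores there passes a nonconstant holomorphic disc on which $\varphi$ is constant.

A model has (H) off $x$. It remains a model if we lower the level, add a constant, or multiply by $c>0$ (rescale $\zeta$ by $\sqrt c$). The function $\ell$ is a model with one port: $\zeta=y/w$, $\tau=w$, $\phi=q+\frac12$, $D=\{|\zeta|\le1\}$ and $\Omega=\{|\zeta|<2\}$.

Applying the argument of Lemma 3 to the discs on which $\varphi$ is constant gives the following.

**(3.1)** *If $v$ is psh and $\mu^\varphi_v(t')<\mu^\varphi_v(t)$ for all $t'<t$, then $v$ takes the value $\mu_v^\varphi(t)$ at a point of a core where $\varphi=t$.*

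Given a closed ball $\overline B(\zeta_0,\rho)\subset\operatorname{int}D$ and a *height* $t<s$, define *adapted coordinates*
$$\xi=\frac{\zeta-\zeta_0}\rho,\qquad \tau_1=\tau\exp\frac{\langle\zeta-\zeta_0,\zeta_0\rangle+(|\zeta_0|^2+\rho^2)/2-t}{\beta}.$$
On the core,
$$\varphi=t+\beta\log|\tau_1|+\rho^2(|\xi|^2-1)/2 .\tag{3.2}$$
The *tube* is $T=\{|\xi|\le1,\ |\tau_1|\le1\}$, and its *lid* is $T\cap\{|\tau_1|=1\}$. For an integer $m\ge1$ put $W=\tau_1^m$. *Pinching with degree $m$* replaces $\varphi$ by
$$\hat\varphi=\varphi+\rho^2\big(\ell(\xi,W)-q(\xi)\big)\ \text{ on }T,\qquad\hat\varphi=\varphi\ \text{ elsewhere}.$$
Thus, with $\beta'=\beta+m\rho^2$,
$$\hat\varphi=t+\beta'\log|\tau_1|+\rho^2q(\xi/W)\quad\text{on }T.\tag{3.3}$$

**Lemma 6.** *The function $\hat\varphi$ is an exhaustion with (H) off $x$, and it is psh off the lid. On $T$ we have $\varphi+\rho^2\log|W|\le\hat\varphi\le\varphi$. For $s'<t-\rho^2/2$, it is a model on $\{\hat\varphi<s'\}$ whose cores lie in the old cores.*

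*Proof.* We have $\ell(\xi,W)=q(\xi)$ when $|W|=1$, and also when $|\xi|=1\ge|W|$. Moreover $0\le\partial\ell/\partial\log|W|\le1$. This gives continuity, the two bounds, and properness.

Inside $T$, (3.3) shows that $\hat\varphi$ is psh. Near the side $\{|\xi|=1,\ |\tau_1|<1\}$ we have $\hat\varphi=\tilde\phi(\zeta)+\beta\log|\tau|$, where
$$\tilde\phi=\phi+\rho^2(\log|\xi|-q(\xi)).\tag{3.4}$$
Near $|\xi|=1$ this is a pluriharmonic function plus a convex increasing $C^{1,1}$ function of $\log|\xi|$. So it is psh, and its Hessian has norm at most $2$ there.

For (H), at points where $\hat\varphi=\varphi$ use the disc of $\varphi$, which works because $\hat\varphi\le\varphi$. At other points use the curve $\xi/W=\mathrm{const}$, on which $\hat\varphi$ is harmonic.

On $T\cap\{\hat\varphi<s'\}$, (3.3) gives $|W|\le c$ for some $c<1$. The old port survives with $D$ replaced by $D\setminus B(\zeta_0,\rho)$, with $\tilde\phi$ in place of $\phi$, and with a smaller $\Omega$. Formula (3.3) gives one new port. Its coordinate is $\zeta'=\rho\xi/W$, its compact set is $\{|\zeta'|\le\rho\}$, its exponent is $\beta'$, and its leaf coordinate is a constant multiple of $\tau_1$.

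Between the two cores, $\hat\varphi=t+\beta\log|\tau_1|+\rho^2\log|\xi|$. This is constant on the discs $\sigma\mapsto(e^{\beta\sigma}\xi,e^{-\rho^2\sigma}\tau_1)$. ∎

The operation is local to the tube, so disjoint tubes can be pinched simultaneously at different heights. The new port can itself be pinched at any height below $t-\rho^2/2$, with the same proof.

## 4. States

Fix the data of Theorem 5, and let $B$ be the coordinate unit ball at $x$. Let $\mathcal P$ be the set of $\theta$-psh functions $v$ with $v\le g_z+O(1)$ near each $z\in Z$. A *state* $\mathsf S=(u,U,s,b,\kappa,\lambda)$ consists of data satisfying:

* **(S1)** $u\in\mathcal P$ is continuous, and finite off $Z\cup\{x\}$.
* **(S2)** $U\Subset B$, and $u|_U$ is a model of level $s$ with exponents at most $b$, where $b\ge1$. Its cores lie in $\Gamma$, and $u=\lambda\log|y|+\mathrm{const}$ on $U\setminus\Gamma$, with $\lambda>0$.
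* **(S3)** $\kappa>0$, and for every $v\in\mathcal P$ the convex function $\mu_v^u$ has slope at most $1+\kappa$ on $(-\infty,s)$.

For $t<s$ put
$$K_t=U\cap\{u\le t\},\qquad P_t=\sup\{v\in\mathcal P:v\le t\text{ on }K_t\}.$$

**Lemma 7.**

1. *$P_t\ge u$ on $X$, $P_t=t$ on $K_t$, and $P_t\le u+\kappa(u-t)$ on $U\setminus K_t$.*
2. *$P_t$ is continuous and lies in $\mathcal P$. Its Monge–Ampère measure vanishes off $K_t\cup Z$.*
3. *For $t'<t$ we have $P_{t'}\le P_t+\kappa(t-t')$ on $X$, and $P_t\le P_{t'}$ off $K_t$.*

*Proof.* (1) The function equal to $t$ on $K_t$ and to $u$ elsewhere is a competitor. The upper bound follows from (S3).

(2) By (F3), the competitors $v$ are uniformly bounded above. Near $z\in Z$, the function $r\mapsto\mu_v^{g_z}(r)-r$ is convex and bounded above as $r\to-\infty$, hence nondecreasing. Therefore $v\le g_z+C$ near $z$, uniformly in $v$. So the upper regularization $P_t^*$ lies in $\mathcal P$. By (1) it is a competitor, and thus $P_t=P_t^*$. Balayage gives the assertion about the measure.

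For lower semicontinuity, let $\Psi$ witness admissibility and apply Lemma 4 to $(1-\epsilon)P_t+\epsilon\Psi$. Let $v_k$ be the resulting functions. Then $v_k-\max_{K_t}v_k+t$ are continuous competitors. At any given point off $Z$, their values approach $P_t$ as $k\to\infty$ and then $\epsilon\to0$.

(3) The first inequality follows from (S3). For the second, the function equal to $u$ on $K_t$ and to $P_t$ elsewhere is a competitor for $P_{t'}$. ∎

Put $P[\mathsf S]=P_{s-12b}$. A state $\mathsf S'$ is a *$C$-successor* of $\mathsf S$ if $U'\Subset U$, $s'\le s-1$, $u'\ge u$ off $U\cap\Gamma$, and
$$|P[\mathsf S']-P[\mathsf S]|\le C\kappa b\quad\text{off }U\cup Z .$$

**Lemma 8.** *Let each $\mathsf S_{j+1}$ be a $C$-successor of $\mathsf S_j$. Suppose that $\sum\kappa_jb_j<\infty$ and $\bigcap U_j=\{x\}$. Then $P[\mathsf S_j]$ converges to a continuous Green function $G\in\mathcal P$ with pole set $Z\cup\{x\}$. For some $C'$ and all $j$,*
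$$G\le s_j+C'\text{ on }U_j,\qquad G\ge u_j-C'\text{ off }U_j,\qquad G\ge u_j\text{ off }U_j\cap\Gamma .$$
*In particular $\nu(G,x)\le\lambda_j$ for all $j$.*

*Proof.* The differences are uniformly summable off each $U_j\cup Z$. This gives convergence, continuity and vanishing of the Monge–Ampère measure away from $Z\cup\{x\}$, and the bound near $Z$.

By Lemma 7(1), $P[\mathsf S_j]\le s_j+12\kappa_jb_j$ on $\overline{U_j}$. Hence for $i\ge j$ we have $P[\mathsf S_i]\le s_j+C'$ on $\partial U_j$, and so on $U_j$. Thus $G\to-\infty$ at $x$. The lower bounds follow from $P[\mathsf S_i]\ge u_i$ and the definition of a successor. Restricting the last bound to $\{w=0\}$ gives $\nu(G,x)\le\lambda_j$. ∎

## 5. The contraction step

We first choose the pattern in which the tubes will be pinched a second time.

**Lemma 9.** *For each $C\ge1$ there are finitely many disjoint closed balls $\overline B(p_j,r)$ in the open unit ball of $\mathbf C^d$, and a number $N\ge3$, with the following property. No psh function $g$ on $\{|y|<N,\ |w|<N\}$ satisfies both:*

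(a) *$g\le C\log^+|y|+1$, and $\max_{|y|\le1}g(y,0)\ge0$;*

(b) *for each $j$, whenever $|w|<1$ and $|ye^{-w}-p_j|<r$,*
$$g\le C+1+\tfrac{r^2}2\max\Big\{\log\frac{|ye^{-w}-p_j|}r,\,-N\Big\}.$$

*Proof.* Take integers $L\gg Q\gg1$. Let $\alpha$ run over the grid $L^{-1}\{0,\dots,L-1\}^{2d-2}\subset\mathbf C^{d-1}$, which is a single point if $d=1$. Assign distinct numbers in $[\frac1{8d},\frac1{4d}]$ to the residue classes in $(\mathbf Z/Q)^{2d-2}$, independently of $L$. Let $c_\alpha$ be the number assigned to the class of $L\alpha$. Put
$$p_\alpha=c_\alpha(1,\alpha),\qquad r=Q/(20dL).$$
Points in the same class are more than $2r$ apart. Points in different classes have first coordinates differing by an amount independent of $L$. So for large $L$ the balls are disjoint and lie in the unit ball.

Suppose that functions as in the statement exist for all $N$. By (a), a subsequence converges in $L^1_{\rm loc}$ to a psh function $g\not\equiv-\infty$ on $\mathbf C^{d+1}$ with $g\le C\log^+|y|+1$. By Liouville's theorem, $g$ depends only on $y$. By (b), its Lelong number at $p_\alpha e^w$ is at least $r^2/2$ for $|w|<1$. By Siu's theorem this holds along the whole line $\mathbf C(1,\alpha)$.

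These lines contain the $L^{2d}$ points $c(1,\alpha)$ with $c\in1+L^{-1}\{0,\dots,L-1\}^2\subset\mathbf C$. The points are $L^{-1}$-separated and have norm at most $6d$. By Lelong's monotonicity formula, the trace measure of $dd^cg$ on the ball of radius $7d$ is at least
$$c_d\,L^{2d}\,r^2L^{-(2d-2)}=c_d'\,Q^2 .$$
Jensen's formula and the growth of $g$ bound it by $C_dC$. This is a contradiction for large $Q$. ∎

**Proposition 10.** *Given $\kappa_0>0$, there are $\eta\in(0,1)$ and $C$, depending only on $n$ and $\kappa_0$, such that every state with $\kappa\le\kappa_0$ has a $C$-successor with*
$$\kappa'=(1-\eta)\kappa,\quad b'=(1+\kappa)b,\quad s'=s-(12+\kappa)b,\quad\lambda'=\lambda .$$
*On $U'$ the function $u'$ is obtained from $u$ by pinching, and $u-\kappa(s-u)\le u'\le u$. On $U\setminus U'$ we have $u,u'\ge s'$.*

*Proof.* Divide $\theta$ and all potentials by $b$, and add a constant to $u$. We may then assume $b=1$ and $s=12$. Write $P=P[\mathsf S]=P_0$.

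Put $A=145(1+\kappa_0)$ and $C_0=192A$. Take $r,p_j,N$ from Lemma 9 with $C=C_0$, and an integer $k$ with $kr^2\ge4C_0$. Set
$$\gamma=\frac1{32C_0N},\qquad a=\frac{\kappa}{50(1+kr^2)},\qquad\eta=\frac{\gamma}{50(1+kr^2)(12+\kappa_0)} .$$

**Step 1: active leaves.** Call a leaf *active* if $P-u\ge\kappa/2$ at some point of its circle $\{u=1\}$. In each port, the active leaves form a compact subset of $D$. We claim that each active leaf contains a circle $\{u=t\}$, with $\frac14<t<11$, on which
$$P>u+\kappa/4.\tag{5.1}$$

On the disc $\{u<11\}$ of the leaf, with its puncture filled in, let $\psi=P-u$ where $u\ge0$, and $\psi=0$ elsewhere. By Lemma 7, $\psi$ is continuous and subharmonic, and $0\le\psi\le\kappa\max(u,0)$. The circle $\{u=1\}$ has relative radius at most $e^{-10}$. If $\min\psi\le\kappa/4$ on every circle, then (F4) gives
$$\psi\le\kappa/4+22e^{-5}\kappa<\kappa/2\quad\text{on }\{u=1\},$$
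a contradiction. So (5.1) holds on some circle $\{u=t\}$, and $\psi\le\kappa t$ forces $t>\frac14$.

**Step 2: the new potential.** Let $m$ be a large integer, depending on the state and the constants above. In a port of exponent $\beta$ put $\rho^2=a\beta/m$. Choose a maximal family of disjoint closed $\rho$-balls in $\operatorname{int}D$ whose centres are within $2\rho$ of the active set.

Since $\partial D$ is smooth, for large $m$ each point of $D$ is within $2\rho$ of the centre of some closed $\rho$-ball in $\operatorname{int}D$. By maximality, *every active $\zeta$ is within $4\rho$ of a chosen centre.*

By compactness of the active set and continuity of $P$, for large $m$ each chosen ball has a height $t\in(\frac14,11)$ such that (5.1) holds over the ball wherever $t-2\rho^2\le u\le t$.

Pinch each chosen ball at its height $t$, with degree $m$. In each new port, pinch the balls $\overline B(\rho p_j,\rho r)$ at height $t-\rho^2$, with degree $km$. Call the result $\hat u$, extended by $u$ outside $U$.

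The adapted coordinates of a second pinch are $\xi_2=(\xi/W-p_j)/r$ and some $\tau_2$. Comparing (3.2) with (3.3) gives, for $|\xi_2|\le1$,
$$\tfrac12\rho^2\le(\beta+m\rho^2)\log|\tau_2/\tau_1|\le\tfrac32\rho^2 .\tag{5.2}$$
Hence all lids over the ball lie in $\{t-2\rho^2\le u\le t\}$. On the first tube, Lemma 6 and (5.2) give
$$\hat u-u\ge(1+kr^2)\,a\beta\log|\tau_1|\ge-\tfrac\kappa{50}(t-u).$$
Thus
$$u-\tfrac{\kappa}{50}(12-u)\le\hat u\le u\quad\text{on }U.\tag{5.3}$$

Define
$$u'=\hat u\ \text{ on }K_0,\qquad u'=\max(\hat u,\,P-\kappa/4)\ \text{ off }K_0 .$$
By (5.3), $\hat u>P-\kappa/4$ on $\partial K_0$. By (5.1), $u'=P-\kappa/4$ near all lids. Therefore $u'$ is continuous and $\theta$-psh, and it satisfies (S1).

Put $s'=-\kappa$ and $U'=U\cap\{\hat u<s'\}$. By (5.3), $U'\subset K_0$. Lemma 6 gives (S2) with $b'=1+\kappa$. The inequalities for $u$ and $u'$ in the statement follow from (5.3) and $u'\ge\hat u$.

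For $v\in\mathcal P$ write $\hat\mu_v=\mu_v^{\hat u}$. This function is convex by Lemma 6, and it equals $\mu^u_v$ on $[11,12)$. Hence
$$\hat\mu_v\text{ has slope at most }1+\kappa\text{ on }(-\infty,12).\tag{5.4}$$

It remains to prove (S3) with $\kappa'$, and to compare the envelopes.

**Step 3: a function violating (S3) peaks near a tube.** Suppose that for some $v\in\mathcal P$ the slope of $\hat\mu_v$ exceeds $1+(1-\eta)\kappa$ somewhere below $s'$. Normalize $v$ so that $\hat\mu_v(s')=(1+\kappa)s'$. Since $(12+\kappa_0)\eta\kappa=\gamma a$, convexity and (5.4) give
$$-\gamma a\le\hat\mu_v(h)-(1+\kappa)h\le0\qquad(s'\le h<12).$$
Consequently $v\le(1+\kappa)\hat u$ on $U\cap\{u\ge0\}$. Also $v\le0$ on $K_0$, so $v\le P$.

Let $I=[1/8,\,11.9]$. We use the following elementary consequence of convexity.

**(5.5)** *If $F\le0$ is convex on $I$ and $11.4\le h_*\le11.6$, then $F\ge48F(h_*)$ on $I$.*

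By (3.1), $v$ takes the value $\mu^u_v(11.5)$ at a point $x_*$ of a leaf $\zeta_*$, with $u(x_*)=11.5$. On this leaf apply (5.5) to $F(h)=\max_{\{u=h\}}v-(1+\kappa)h$. We get
$$\max_{\{u=1\}}(P-u)\ge\kappa-48\gamma a\ge\kappa/2 .$$
So $\zeta_*$ is active. Fix a chosen ball whose centre is within $4\rho$ of $\zeta_*$, and use its height $t$ and its adapted coordinates. Then $|\xi(x_*)|\le4$.

**Step 4: two-sided bounds near this tube.** Put
$$h=t+\beta\log|\tau_1|,\qquad R=\gamma a/\rho^2=\gamma m/\beta,\qquad f=\rho^{-2}\big(v-(1+\kappa)h\big).$$
For large $m$ we have $R\ge\max(N,14)$, and the set $\{|\xi|\le12,\ h\in I\}$ lies in the part of the chart where $0<u<12$. These requirements on $m$ do not depend on $v$. On this set Taylor's formula gives $|u-h|\le145\rho^2$. So the psh function $f$ satisfies
$$f\le A+\rho^{-2}(\hat u-u)\le A .\tag{5.6}$$

Let $\Phi(\sigma,h)$ be the maximum of $f$ over the points with $|\xi|\le e^\sigma$ and the given value of $h$. It is convex in each variable and nondecreasing in $\sigma$.

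Let $h_*=h(x_*)$. We have $f(x_*)\ge-R-A$. On $\{|\xi|\le12,\ h=h_*\}$ we have $u\le11.5+290\rho^2$, so (S3) for $\mathsf S$ gives $f\le f(x_*)+2A$ there. Hence
$$\Phi(\log12,h_*)-\Phi(\log4,h_*)\le2A.$$
Convexity in $\sigma$ now yields
$$\Phi(-R,h_*)\ge-R-A-2A(R+2)\ge A-4AR .$$
Applying (5.5) to $\Phi(-R,\cdot)-A$, we obtain
$$A-C_0R\le\Phi\le A\quad\text{on }[-R,0]\times I.\tag{5.7}$$

**Step 5: the contradiction.** Where $h=t-\gamma$ we have $|W|=e^{-R}$. Let $\tau^0$ be the $\tau_1$-coordinate of a point at which $\Phi(-R,t-\gamma)$ is attained. For $|y|,|w|<N$ define, in the coordinates $(\xi,\tau_1)$,
$$g(y,w)=f\big((\tau^0)^my,\ \tau^0e^{w/m}\big)-\Phi(-R,t-\gamma).$$
We check both conditions of Lemma 9.

Here $h=t-\gamma+\gamma\operatorname{Re}w/R$, which stays at distance at least $1/16$ from the ends of $I$. By (5.7) and convexity, $\Phi$ is $16C_0R$-Lipschitz in $h$ there. So varying $w$ changes $\Phi$ by at most $16C_0\gamma N\le1$. Convexity in $\sigma$ on $[-R,0]$ then gives $g\le C_0\log^+|y|+1$. Also $\max_{|y|\le1}g(y,0)=0$. This is (a).

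Now let $|w|<1$. We have $\xi_2=(ye^{-w}-p_j)/r$, and $g\le C_0+1$ for $|\xi_2|\le1$. By (5.2), on this set
$$-R-1\le m\log|\tau_2|\le-R+\tfrac52.$$
If $|\xi_2|\le e^{-k(R+1)}$, then $|\xi_2|\le|\tau_2|^{km}$, and therefore
$$\rho^{-2}(\hat u-u)\le r^2\big(\ell(\xi_2,\tau_2^{km})-q(\xi_2)\big)\le-kr^2(R-3).$$
At these points, (5.6) and (5.7) give
$$g\le C_0R-kr^2(R-3)\le-\tfrac12kr^2(R+1),$$
because $kr^2\ge4C_0$ and $R\ge14$. The three-circles theorem in $\xi_2$, with $w$ fixed, gives
$$g\le C_0+1+\tfrac{r^2}2\max\{\log|\xi_2|,-k(R+1)\}\qquad(|\xi_2|\le1).$$
This implies (b) and contradicts Lemma 9. So (S3) holds for the new state $\mathsf S'$.

**Step 6: the envelopes.** Let $P'=P[\mathsf S']$. Off $K_0$ we have $P'\ge u'\ge P-\kappa/4$. By (5.4), $\hat\mu_{P'}(0)\le\kappa(12b'-s')\le C\kappa$. Since $K_0\subset\{\hat u\le0\}$, it follows that $P'\le P+C\kappa$. Finally, $u'\ge u$ off the tubes, which lie in $U\cap\Gamma$. ∎

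## 6. Positive Lelong numbers

*Proof of Theorem 5 for $\lambda>0$.* Lemma 4 gives a continuous $\theta$-psh function $u_0$, finite off $Z\cup\{x\}$, that equals $g_z+\mathrm{const}$ near each $z$ and $\lambda\ell+\mathrm{const}$ near $x$. The hypothesis on $\lambda\ell$ is used only here.

Choose $s_0$ so that $u_0$ is a model of level $s_0+2$ near $x$. By (F3), $\mu_v^{u_0}(s_0+1)-\mu_v^{u_0}(s_0)$ is bounded independently of $v$. Convexity then gives (S3) below $s_0$ for some $\kappa_0$. So we have a state $\mathsf S_0$.

Iterate Proposition 10. Then $\kappa_j=(1-\eta)^j\kappa_0$. The products
$$c_j=\prod_{i\ge j}(1+\kappa_i)$$
are finite and tend to $1$. The numbers $b_j$ and $s_j-s_{j+1}$ are bounded. For $i\ge j$, induction gives
$$s_j-u_j\le s_j-u_i\le c_j(s_j-u_j)\quad\text{on }U_i .\tag{6.1}$$
Since $s_i\to-\infty$, the case $j=0$ shows that $\bigcap U_i=\{x\}$.

Lemma 8 now gives a Green function $G$ with $\nu(G,x)\le\lambda$. Since $G\in\mathcal P$ and $G\ge u_0$ near $Z$, we have $G=g_z+O(1)$ near each $z$.

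On $U_i\setminus U_{i+1}$ we have $s_{i+1}\le u_i<s_i$ and $s_{i+1}-C'\le G\le s_i+C'$. So $G-u_i$ is bounded there, uniformly in $i$. With (6.1) this yields, for each $j$,
$$c_ju_j-O(1)\le G\le u_j+O(1)\quad\text{near }x.\tag{6.2}$$
The case $j=0$ gives $\nu(G,x)\ge\lambda$ and the logarithmic lower bound. ∎

## 7. Lelong number zero

We halve the Lelong number by inserting many small copies of one profile. The profile is obtained by applying Section 6 to $\mathbf P^n$. For $0<\epsilon<1/10$ put
$$c=(1-\epsilon)/2,\qquad \chi(t)=\max(t,ct).$$

**Lemma 11.** *There is $b_*=b_*(n)\ge1$ such that for each $\epsilon$ there are a constant $C_\epsilon$ and a continuous psh function $\Lambda$ on $\mathbf C^n$, finite off $0$, with these properties.*

(a) *$\Lambda=\chi(\log|y|)$ on $\{|y|\ge|w|/2\}$.*

(b) *$\Lambda\le\chi(\ell)+C_\epsilon$ everywhere, and $\Lambda\ge\ell-C_\epsilon$ on $\{\ell\ge0\}$.*

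(c) *$\int_{\mathbf C^n\setminus0}(dd^c\Lambda)^n\le2n\epsilon$. Moreover $|\Lambda-\Lambda^*|\le b_*\epsilon|\ell|+C_\epsilon$ for some continuous maximal psh function $\Lambda^*$ on $\mathbf C^n\setminus0$.*

(d) *For $s\ll0$, $\Lambda$ is a model on $\{\Lambda<s\}$ with exponents at most $b_*$. Its charts lie in $\{|y|<|w|/2\}$, and on each of them $w=\tau e^H$ with $H$ holomorphic.*

*Proof.* Run Section 6 once on $\mathbf P^n$, with $Z=\emptyset$, starting from the affine potential $\max(\ell,\ell/2)$. Regard the resulting $u_j$ and $G$ as psh functions on $\mathbf C^n$, equal to $\ell+O(1)$ at infinity. The exponents are bounded in terms of $n$, and all charts lie in $\{|y|<2|w|\}$. On each chart $w=\tau e^H$, because each pinch multiplies the leaf coordinate by the exponential of a holomorphic function.

Fix $j$ with $c_j\le1+\epsilon$, and put $\Lambda_1=(1-\epsilon)u_j$. On $\{|y|\ge|w|\}$, this function equals $c\log|y|$ near $0$ and $(1-\epsilon)\log|y|+O(1)$ away from $0$. For $0<r_2<r_1<\frac12$ define
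$$O=c\log|y|+(1-c)\log^+(|y|/r_1),\qquad J=\Lambda_1+\epsilon\log^+(|w|/r_2).$$
First take $r_1$ so small that $\Lambda_1+\epsilon\log^+|y|\le O$ on $\{|y|\ge|w|\}$. Then take $r_2$ so small that $J\ge O$ on $\{|y|=|w|\}$.

Let $\Lambda_0=J$ on $\Gamma$ and $\Lambda_0=\max(J,O)$ off $\Gamma$. This function is continuous and psh. It equals $\Lambda_1$ near $0$, it equals $O$ on $\{|w|\le r_2|y|\}$, and it differs from $\ell$ by a bounded amount at infinity. Put
$$\Lambda(y,w)=\Lambda_0(r_1y,\,r_1r_2w/2)-c\log r_1,\qquad\Lambda^*(y,w)=G(r_1y,\,r_1r_2w/2).$$
Properties (a), (b) and (d) follow.

The total mass of $(dd^c\Lambda)^n$ is at most $1$. By (6.2), (F1) and $M(G)=1$, its atom is at least $(1-\epsilon)^n(1+\epsilon)^{-n}\ge1-2n\epsilon$. Near $0$, (6.2) also gives $|\Lambda_1-G|\le c_0\epsilon|\ell|+\mathrm{const}$. This proves (c). ∎

**Proposition 12.** *There is $C=C(n)$ such that every state has a $C$-successor with $\lambda'\le\lambda/2$, $\kappa'=2\kappa$ and $b'=b_*b$.*

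*Proof.* Add a constant to $u$ so that $s=3$. Fix $0<\delta<\min(\kappa,\frac1{10})$ with
$$\frac{(1+\kappa)(1+2\delta)(1+\delta)}{(1-\delta)(1-2\delta)}\le1+2\kappa .\tag{7.1}$$
We will take $\epsilon\le\delta$ small.

**Step 1: insertion.** By Vitali's theorem, choose finitely many disjoint closed balls in each $\operatorname{int}D$ that cover all of $D$ except a set of Lebesgue measure at most $\epsilon$. We require each radius $\rho$ to satisfy $m:=\beta/\rho^2\in\mathbf N$ and $\rho^2C_\epsilon\le\epsilon$. We also require $\rho$ to be so small that Lemma 11(d) holds at level $-1/(2\rho^2)$.

Use adapted coordinates with height $0$. On the *cylinder* $\{|\xi|\le1\}$ of the chart put $F=(\xi\tau_1^m,\tau_1^m)$. This is a local biholomorphism, at most $m$-to-one, and $u=\rho^2\ell\circ F$. Define
$$\check u=\rho^2\Lambda\circ F\ \text{ on the cylinders},\qquad\check u=\chi(u)\ \text{ on the rest of }U.$$
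By (a), near $|\xi|=1$ we have $\check u=\chi(\tilde\phi+\beta\log|\tau|)$, with $\tilde\phi$ as in (3.4). So $\check u$ is continuous and psh on $U$. By (b),
$$\check u\le\chi(u)+\epsilon\ \text{ on }U,\qquad|\check u-u|\le\epsilon\ \text{ on }\{u\ge0\}.\tag{7.2}$$

On $\{\check u<-\frac12\}$ the function $\check u$ is a model. The old ports survive with the balls removed, scaled by $c$. A port of $\Lambda$ with data $(\zeta',\tau',\phi',\beta')$ lifts to each cylinder through
$$\tau'=\sigma^m,\qquad\tau_1=\sigma e^{H/m},\qquad\xi=y/w .$$
The coordinates $(\zeta',\sigma)$ parametrize the whole preimage of its chart biholomorphically, and there $\check u=\rho^2\phi'(\zeta')+\beta\beta'\log|\sigma|$. Off the new cores, the required discs come from those of $u$ or lift from those of $\Lambda$.

**Step 2: the mass of $\check u$ on a shell is small.** Let $S=\{-2\le\check u\le2\}$. By (7.2), $S$ lies in the fixed compact set $\{-5\le u\le\frac52\}$. We claim that $\int_S(dd^c\check u)^n=O(\epsilon)$, with a constant depending on the state.

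Off the old cores, $\check u$ has (H), so its measure vanishes there. By (c), an open cylinder carries mass at most $2n\epsilon\,m\rho^{2n}=2n\epsilon\beta\rho^{2d}$. These masses sum to $O(\epsilon)$, because the balls are disjoint.

Near the remaining part of a core, $\check u=\chi(h)$ with $h=\tilde\phi+\beta\log|\tau|$. If $\chi$ and $\tilde\phi$ are smooth, then
$$(dd^c\chi(h))^n=n\chi'(h)^{d}\chi''(h)\,dh\wedge d^ch\wedge(dd^c\tilde\phi)^{d}.$$
Since $0\le\chi'\le1$, the mass of this measure over an open set $\Omega'$ of $\zeta$'s is at most $\beta\int_{\Omega'}(dd^c\tilde\phi)^d\le C_n\beta\operatorname{vol}(\Omega')$. By uniform approximation the last bound holds for our $\chi$ and $\tilde\phi$. Shrinking $\Omega'$ to the uncovered part of $D$ proves the claim.

**Step 3: an approximate maximum principle.** For small $\epsilon$ we show the following.

**(7.3)** *If $v$ is psh on $U$ and $v\le\check u$ on $\{\check u=\pm2\}$, then $v\le\check u+\delta$ on $S$.*

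Let $v_1=\max(v,\check u)$ on $S$, and $v_1=\check u$ elsewhere. This function is psh, and $0\le v_1-\check u\le4$. For $t>0$, apply the comparison principle to $\check u$ and $v_1+t(\|\cdot\|^2-1)$. It gives
$$t^n\operatorname{vol}\{v_1-\check u>t\}\le C_n\int_S(dd^c\check u)^n=O(\epsilon).$$
So $v_1-\check u\to0$ in $L^1$ as $\epsilon\to0$, uniformly in $v$.

The sub-mean value inequality, (7.2), and uniform continuity of $u$ near $\{-5\le u\le\frac52\}$ now give $v_1\le\chi(u)+o(1)$ on $S$. Hence $v_1\le\check u+o(1)$ outside the open cylinders.

On the part of $S$ inside a cylinder, (c) shows that $\check u$ differs by at most $(5b_*+1)\epsilon$ from the maximal function $\rho^2\Lambda^*\circ F$. So the bound passes from the boundary of that part to its interior. This proves (7.3).

**Step 4: the slope.** For $v\in\mathcal P$ and $t\le2$ let $\check\mu(t)=\max_{\{\check u\le t\}}v$, and put $L=(\check\mu(2)-\check\mu(-2))/4$. If $L>0$, apply (7.3) to $2+(v-\check\mu(2))/L$. In all cases we get
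$$\check\mu(t)\le\check\mu(2)+L(t-2+\delta)\qquad(|t|\le2).$$
Taking $t=1$ and using (7.2) and (S3) gives
$$L(1-\delta)\le\check\mu(2)-\check\mu(1)\le(1+\kappa)(1+2\delta).$$
Taking $t=-1$ gives $\check\mu(-1)-\check\mu(-2)\le L(1+\delta)$. Since $\check\mu$ is convex below $-\frac12$, (7.1) shows that its slope below $-2$ is at most $(1-2\delta)(1+2\kappa)$. Also $L\le1+2\kappa$.

**Step 5: the new state.** Put $u_1=1+(1-2\delta)(\check u-1)$. By (7.2), $u_1<u$ on $\{u=2\}$ and $u_1>u$ on $\{u=0\}$. Define
$$u'=u_1\text{ on }K_0,\qquad u'=\max(u,u_1)\text{ on }K_2\setminus K_0,\qquad u'=u\text{ elsewhere}.$$
Let $U'=\{\check u<-2\}\subset K_0$ and $s'=-2+6\delta$. By Steps 1 and 4, this defines a state $\mathsf S'$ with $\kappa'=2\kappa$, $b'=b_*b$ and $\lambda'=(1-2\delta)c\lambda\le\lambda/2$. On $K_0\setminus\Gamma$ we have $u_1\ge\check u=cu\ge u$. So $u'\ge u$ off $U\cap\Gamma$.

Let $P=P[\mathsf S]$ and $P'=P[\mathsf S']$. The function equal to $u'$ on $K_2$ and to $P_2$ elsewhere is a competitor for $P'$. By Lemma 7(3),
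$$P'\ge P_2\ge P-12\kappa b\quad\text{off }U.$$
In the other direction, Lemma 7(1) gives $P'\le s'+12\kappa'b'$ on $U'$. Together with $L\le1+2\kappa$, this gives $P'\le2+C\kappa b$ on $\{\check u\le2\}$, which contains $K_{2-\epsilon}$. Since $\epsilon\le\kappa$, enlarging $C$ yields
$$P'\le P_{2-\epsilon}+C\kappa b\le P+C\kappa b\quad\text{off }U.\qquad∎$$

*Proof of Theorem 5 for $\lambda=0$.* Add a small multiple of $\ell$ at $x$ to the admissible family, and form an initial state as in Section 6. For $i=1,2,\dots$ do the following:

1. Apply Proposition 10 until $\kappa\le\frac12$, $\kappa b\le2^{-i}$ and $\operatorname{diam}U\le2^{-i}$. By Section 6 this takes finitely many steps.
2. Apply Proposition 12 once.

After the first round, Proposition 10 can be used with $\kappa_0=1$. The sum of $\kappa b$ from the $i$-th use of Proposition 12 to the next use is therefore at most $C(n)2^{-i}$. So Lemma 8 applies to the whole sequence of states. Since $\lambda_j\to0$, the limit satisfies $\nu(G,x)=0$. As before, $G=g_z+O(1)$ near each $z\in Z$. ∎

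This completes the proofs of Theorems 5 and 1.

## 8. Proof of Corollary 2

Since $\varepsilon(x)^n\le V$, the two inclusions are the case $p=1$ of Theorem 1.

Now let $X=\prod\mathbf P^{n_j}$, with class $\sum a_jH_j$, where the $H_j$ are the hyperplane classes and the $a_j>0$ are real. Let $\lambda=\min a_j$. A line in a factor shows that $\varepsilon(x)\le\lambda$. Take $x$ to be the origin of $\prod\mathbf C^{n_j}$, and put
$$H=\sum_ja_j\log^+|z^{(j)}|+\lambda\min\Big(0,\log\max_j|z^{(j)}|\Big).$$
This function is psh. Indeed, it equals $\lambda\log\max_j|z^{(j)}|$ on the product of the closed unit balls, and outside that set it is a psh majorant of the same function.

For large $A$, the function $u_0=\max(\lambda\ell,H-A)$ equals $\lambda\ell$ near $0$. Moreover, $u_0-\sum\frac{a_j}2\log(1+|z^{(j)}|^2)$ extends continuously to $X$ and is finite off $x$. This holds because $e^\ell$ is continuous and homogeneous, the affine coordinates are sections of $\mathcal O(1,\dots,1)$, and $\lambda\le a_j$ for all $j$.

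Section 6, with $Z=\emptyset$, needs only such a starting function. It produces a continuous Green function with Lelong number $\lambda$. Hence $\varepsilon(x)=\lambda\in\mathcal R(x)$. ∎

## References

[BK] Z. Błocki, S. Kołodziej, *On regularization of plurisubharmonic functions on manifolds*, Proc. Amer. Math. Soc. 135 (2007).

[CG] D. Coman, V. Guedj, *Quasiplurisubharmonic Green functions*, J. Math. Pures Appl. 92 (2009); arXiv:0907.4449.

[CGZ] D. Coman, V. Guedj, A. Zeriahi, *Domains of definition of Monge–Ampère operators on compact Kähler manifolds*, Math. Z. 259 (2008).

[D] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book.

[D92] J.-P. Demailly, *Regularization of closed positive currents and intersection theory*, J. Algebraic Geom. 1 (1992).

[DGZ] S. Dinew, V. Guedj, A. Zeriahi, *Open problems in pluripotential theory*, arXiv:1511.00705.

[Du] R. Dujardin, *Wermer examples and currents*, Geom. Funct. Anal. 20 (2010).

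[GZ] V. Guedj, A. Zeriahi, *Degenerate Complex Monge–Ampère Equations*, EMS, 2017.

[HKN] U. Hellsten, B. Kjellberg, F. Norstad, *Subharmonic functions in a circle*, Ark. Mat. 8 (1970).

[LX] L. Li, M. Xia, *A counterexample to the zero-mass conjecture*, arXiv:2607.26549.

[PS] D. H. Phong, J. Sturm, *On the singularities of the pluricomplex Green's function*, arXiv:1209.2198.

[Q] X. Qin, *Prescribed Lelong numbers for one-pole Green functions on complex projective space*, arXiv:2609.02513.
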